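# Strict functoriality of odd Khovanov homology and odd skein lasagna modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that odd Khovanov homology over ℤ is a functor, with no sign ambiguity, on oriented link cobordisms whose double branched covers carry homology orientations. We compute the sweep-around maps of every link in terms of an action of 𝔤𝔩(1|1). It follows that the reduced theory is functorial in S³×I once the double cover is part of the data. This yields an odd skein lasagna module for smooth 4-manifolds.

## 1. Introduction

Odd Khovanov homology was defined by Ozsváth, Rasmussen and Szabó [ORS]. The best known results on its functoriality are as follows.

- Migdail and Wehrli [MW1], proving a conjecture of Putyra [P], showed that cobordisms in ℝ³×I induce maps that are well defined *up to sign*. This was extended to tangles by Spyropoulos (see [SVZ, §1]) and to decorated cobordisms in [MW2].
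- In S³×I functoriality fails even up to sign [MW1, Theorem 3]. The examples are revisited in [MW2].
- Spyropoulos, Vidyarthi and Zhang [SVZ] related these maps to Daemi's plane Floer homology. They record as open the existence of a genuinely functorial model.

For even Khovanov homology, the sign was fixed in [CMW] and elsewhere, and functoriality in S³×I was proved in [MWW]. Both are needed to define skein lasagna modules. We settle both problems for the odd theory.

Write S³=(S²×ℝ)∪{N,S}. Diagrams are drawn on S², and "over" means nearer to N. Let C(L) be the odd Khovanov complex over ℤ, and let Σ(·) denote the double branched cover. Homology orientations are recalled in §2.

**Theorem A.** An oriented cobordism F: L→L′ in S²×ℝ×I and a homology orientation o of Σ(F) determine a chain map C(F,o): C(L)→C(L′) of bidegree (0,χ(F)). Its homotopy class depends only on the isotopy class of (F,o). Identities go to identities, C(F,−o)=−C(F,o), and

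$$C(F'F,\,o'o)\simeq C(F',o')\,C(F,o).$$

This includes cobordisms in ℝ³×I. Morse moves act by the maps of [ORS], and Reidemeister moves by the usual Gaussian eliminations. What is new is the choice of signs.

The complex C(L) is built from exterior algebras on variables xᵢ, one for each circle of a resolution. Let e be the odd derivation with e(xᵢ)=1, so that the *reduced complex* is ker e. Given a short arc γ of the diagram, let f be multiplication by the variable of the circle containing γ. Then e²=f²=0 and ef+fe=1, so e, f and the quantum grading give an action of 𝔤𝔩(1|1). In §2 we define a chain involution J, which acts on the successive quantum degrees by alternating signs.

The *sweep-around* Sw_N lifts γ over the rest of the diagram and returns it round the back of S². The sweep-around Sw_S passes under instead.

**Theorem B.**

1. For every nonempty oriented link, Sw_S induces the identity and Sw_N induces J(ef−fe).
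2. Reduced odd Khovanov homology is a functor Kh, with no sign ambiguity, on the following category. Objects are oriented links L⊂S³ with a double branched cover Y. Morphisms are isotopy classes of oriented cobordisms in S³×I, with a homology-oriented double branched cover extending those at the ends. The deck transformation of Y acts by J.

**Theorem C.** Let X be a compact oriented smooth 4-manifold, L⊂∂X an oriented link, and Y a double cover of ∂X branched along L. The lasagna construction applies to Kh and gives a bigraded invariant 𝒮^odd(X;L,Y), with 𝒮^odd(B⁴;L,Y)≅Kh(L,Y).

Neither decoration can simply be dropped. By the horizontal neck-cutting relation of [NW], a tube joining circles 1 and 2 of an unlink acts by ±(x₁−x₂). On a four-component unlink, this tube and a tube joining circles 3 and 4 commute as cobordisms. Their maps anticommute and have nonzero product. So no choice of signs gives a functor on undecorated cobordisms. Also, Sw_N is isotopic to the identity in S³×I, but it acts on the reduced homology of the two-component unlink by diag(1,−1).

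**Method.** We treat the odd Bar-Natan calculus as a supercategory with odd dots, simplify it by delooping, and view the 𝔤𝔩(1|1)-action of [GW] as a symmetry of the whole calculus. Necheles and Wehrli [NW] use an annular version of this supercategory to explain that action. (See [ES] for a related action.) Here that symmetry pins down the two basic isotopies from which we derive all signs, and it computes the sweep-around.

We also borrow the homology-oriented description of the complex from Scaduto [Sc] and Daemi [Da], the rigidity and cone arguments from Bar-Natan [BN], and the filtration argument and lasagna construction from [MWW]. The proofs use neither gauge theory nor the functoriality theorem of [MW1].

## 2. Homology orientations and the complex

A *line* is a ℤ/2-graded infinite cyclic group. For a finite-dimensional real vector space U, let |U| be the line whose two generators are the orientations of U, with parity dim U. The Koszul sign rule is in force throughout, including in the word "commute". Cohomology has real coefficients.

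### 2.1 The orientation line

Let W: Y₀→Y₁ be a compact oriented 4-dimensional cobordism. Choose a maximal subspace P⊂H²(W,∂W) on which the intersection form is nonnegative. It contains the radical δH¹(∂W), and the space of choices is contractible. Put

$$K^0=H^0(W,Y_1),\qquad K^1=H^1(W,Y_1),\qquad K^2=\operatorname{im}\big(P\to H^2(W,Y_1)\big),$$

$$O(W)=|K^0|^{-1}\otimes|K^1|\otimes|K^2|^{-1}.$$

A *homology orientation* is a generator of O(W); compare [KM, §3.4]. A cylinder has a canonical one.

**Lemma 1.** For W=W₁∪_Y W₂: Y₀→Y₂, there is a gluing isomorphism O(W₂)⊗O(W₁)≅O(W). It is associative and natural under diffeomorphisms.

*Proof.* Let P⊂H²(W,∂W) be the sum of the images of P₁ and P₂. It is nonnegative and contains the isotropic subspace δH¹(Y). Any nonnegative subspace containing P is orthogonal to δH¹(Y), so it restricts to zero on Y. It therefore comes from H²(W₁,∂W₁)⊕H²(W₂,∂W₂), where P₁⊕P₂ is maximal. Hence P is maximal.

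The sequence of the triple (W,W₂,Y₂) now truncates to

$$\cdots\to K^1(W)\to K^1(W_2)\to K^2(W_1)\to K^2(W)\to K^2(W_2)\to0.$$

It remains exact because P₁ contains the classes coming from H¹(Y), and such classes make up the kernel of P₂→K²(W₂). It is the long exact sequence of the corresponding truncated cochain complexes. Take determinant lines. Associativity is that of the determinant of a filtered complex [KnM]. ∎

If X is closed and simply connected, then

$$O(W\#X)=O(W)\otimes|H^+(X)|^{-1}.\tag{1}$$

This is compatible with gluing, since H⁺(X) splits off the exact sequence.

### 2.2 An auxiliary functor

For links and cobordisms missing N, not necessarily orientable, label the two points of the preimage Ñ of N. This makes the cover unique up to unique isomorphism. Write O(F)=O(Σ(F)) and set

$$A(L)=H_1(\Sigma(L),\tilde N;\mathbb R),\qquad A(F)=H_1(\Sigma(F),\tilde N\times I;\mathbb R),\qquad Z(L)=\Lambda A(L).$$

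For F: L₀→L₁, let i: A(L₀)→A(F) and j: A(L₁)→A(F) be induced by inclusion. We define an even map Z(F): O(F)⊗Z(L₀)→Z(L₁), up to a positive factor.

If b⁺(Σ(F))>0, it is zero. Otherwise K¹=(coker j)\* and K²=(ker j)\*, so O(F)=|A(F)|⁻¹⊗|A(L₁)|. Volume forms identify an exterior algebra with its dual, so the transpose of Λj gives a transfer

$$j^!:O(F)\otimes\Lambda A(F)\to\Lambda A(L_1).$$

Explicitly, contract with a basis of (coker j)\*, lift through j, and multiply by a basis of ker j. Put Z(F)=j^!∘Λi.

**Lemma 2.** Up to a positive factor, Z(F₂F₁)=Z(F₂)Z(F₁) under gluing.

*Proof.* By Mayer–Vietoris, A(F₂F₁) is the pushout of j₁ and i₂, and

$$b^+=b_1^++b_2^++\dim(\ker j_1\cap\ker i_2).$$

If the intersection is nonzero, then Λi₂∘j₁^!=0 by the explicit formula. So both sides vanish unless b⁺=0.

If b⁺=0, let i′ and j′ be the pushouts of i₂ and j₁. Then j₁ and j′ have the same kernel and cokernel, so Λi₂∘j₁^!=j′^!∘Λi′. Transposes compose, so (j′j₂)^!=j₂^!j′^!. The identification of lines used here is the gluing isomorphism, because the sequence in Lemma 1 is dual to the kernel–cokernel sequence of j′j₂. ∎

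For a non-crossing point p of a diagram, the vertical arc from p to N lifts to a class x_p∈A(L), oriented from the first point of Ñ to the second. Multiplication by x_p is a *dot*. Contraction with the boundary map A(L)→H̃₀(Ñ) is the operator e. It commutes with Z(F), since the boundary map extends over A(F).

For a crossingless diagram, the classes x_p, one for each circle, form a basis. Births, merges, splits and deaths give respectively the inclusion, the quotient, multiplication by ±(x₁−x₂), and ± a contraction. These are the maps of [ORS], whose composites depend only on the cobordism, up to sign. Normalized in this way, Z is exactly functorial on planar cobordisms (those in S²×I), and we use its integral form. For isotopies we normalize Z to be the induced isomorphism.

### 2.3 The complex

Let D₀ and D₁ be the resolutions of D at one crossing. The cover of a ball round the crossing is a solid torus. So Σ(D₁) and Σ(D) are surgeries on its core in Σ(D₀), with framings differing by one. We orient all covers by the orientation of S³ for which **the framing giving Σ(D) is one more than the framing giving Σ(D₁)**.

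The half-twisted band D₁→D then lifts to a 2-handle along a (−1)-framed meridian. Blowing down gives

$$\Sigma(D_0\to D_1\to D)=\Sigma(\text{half-twisted band }D_0\to D)\ \#\ \overline{\mathbb{CP}}{}^2.\tag{2}$$

For a complete resolution D_v, let G_v: D_v→D consist of saddles at the 0-resolved crossings, followed by half-twisted bands at all crossings. Let det(v) be the top exterior power of the free abelian group on the 0-resolved crossings, each regarded as odd. Set

$$C(D)=\bigoplus_v \det(v)\otimes O(G_v)\otimes Z(D_v),$$

with the usual bigrading. Along an edge v→v′ with saddle s we have O(G_v)=O(G_{v′})⊗O(s). The differential applies Z(s) and contracts that crossing out of det(v). Lemma 2 gives d²=0.

This is the complex of [ORS], as in [Sc]. Indeed, choosing generators of the lines gives their edge maps with signs. Only the faces where both composites vanish need comment. There the cover has an S²×S² summand, whose two spheres orient the two splits. The orientations agree exactly when the spheres have intersection number +1. This number is the linking number of the lifted surgery arcs, which distinguishes the configurations X and Y of [ORS]. So the signs form an edge assignment of one of the two allowed types.

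Define J=(−1)^{h+p}, where h is the homological degree and p is the parity. It is a chain map, and Je=−eJ, Jf=−fJ.

## 3. Local maps

Fix a disc B⊂S² with endpoints marked on its boundary. *Inside* means lying over B, and *flat* means crossingless. For each flat outside tangle u, an inside cobordism G has a line O(G∪(u×I)), and a flat inside tangle a has a group Z(a∪u). We regard these as families indexed by u, written O(G) and Z(a).

For an inside tangle T, consider direct sums of families

$$\ell\otimes O(G_1)^{\pm1}\otimes\cdots\otimes O(G_k)^{\pm1}\otimes Z(a),$$

where the Gᵢ form a zigzag from a to T, and ℓ is a *fixed* line, meaning independent of u. The family C(T) is a complex of such sums.

A *local map* is a family of maps obtained from the following by linear combinations, composites, matrices, and inverses where they exist:

- the maps Z(s) of inside planar cobordisms, and differences of inside dots;
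- isomorphisms of fixed lines, and gluing isomorphisms of inside cobordisms;
- isomorphisms induced by diffeomorphisms of the covers supported over B, such as inside isotopies;
- the splitting (1) for a summand over B.

**Lemma 3.** Local maps commute with e, with outside dots, and with local maps in disjoint discs. A local chain map or homotopy extends to every outside diagram, and is then local for any larger disc.

*Proof.* Cobordisms over disjoint discs can be slid past each other in time. With gluing, this gives an isomorphism interchanging their lines.

Each generating map is compatible with these interchanges and commutes with the generators in the other disc. For the maps Z(s), this follows from Lemma 2 and their linearity over dots. For the other generators, it follows from the associativity and naturality in Lemma 1 and the compatibility of (1) with gluing. Each generator also commutes with e. These properties survive the permitted operations.

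Finally, the complex of a diagram with outside crossings is a cube of complexes C(T∪u), tensored with outside lines and joined by outside saddles. So local maps and homotopies extend to it. ∎

A tangle is *trivial* if it consists of boundary-parallel arcs.

**Lemma 4.**

1. Let a be flat and without circles, with mirror image ā. Two local maps out of C(a) are locally homotopic if they become so after closing up with ā and precomposing with the births of a∪ā. The same holds for maps into C(a), using deaths.
2. If T is trivial, an even local self-equivalence of C(T) of bidegree (0,0) is homotopic to δ·id in every diagram containing T. The sign δ=±1 is independent of the diagram.

*Proof.* (1) The identity of a is isotopic to the births of a separate copy of a∪ā, followed by saddles joining ā to the original a. By Lemma 3, a map applied to the new copy of a commutes with these saddles. So the map is recovered from its closed-up version. Reverse time for the second statement.

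(2) First let T=a. The closed-up map starts at the empty tangle and commutes with outside births and dots. It is therefore determined by its value when the outside is empty. For degree reasons that value is a multiple of the births. By (1), the map is a scalar, necessarily ±1.

In general, a braid in a collar of ∂B turns T into a tangle isotopic to a flat one. Conjugating by the Reidemeister equivalences of §4, whose construction uses only (1), proves the claim in diagrams containing T and this braid. Any diagram containing T acquires the braid and its inverse by R2 moves outside B. These moves commute with our map. ∎

## 4. The elementary maps

Planar isotopies act by transport, and Morse moves by Z.

An oriented R1 move has four types, given by the crossing sign and the sense in which the monogon is oriented. An oriented R2 move has four types, given by the senses in which the upper and lower sides run round the bigon. The types of R3 are listed in §5.3. No type has a symmetry, so a map chosen on a model determines one in every diagram. Reverse moves receive local homotopy inverses.

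### 4.1 R1 and R2

For a small circle ○ and a point p on an adjacent arc, delooping is the local decomposition

$$Z(a\sqcup\bigcirc)=Z(a)\oplus(x_\bigcirc-x_p)Z(a).$$

The merge is an isomorphism on the first summand, and the split is an isomorphism onto the second. Cancel these isomorphisms in the complex of a curl or a bigon. One summand ℓ⊗O(G)⊗Z(a) remains, where a is the other side of the move. We check that ℓ⊗O(G) is locally isomorphic to a fixed even line.

- *Negative curl.* The undotted summand survives. Here G is a birth followed by a half-twisted band, so it is an isotopy, and ℓ is trivial.
- *Positive curl.* The dotted summand survives. By (2), Σ(G) is a blown-up cylinder. The line ℓ has two odd factors, the crossing and the dot.
- *Bigon.* Here ℓ is the odd line of one crossing. By (2), Σ(G) is a blow-up of Σ(β̄β), where β is a half-twisted band and β̄ is its reverse. The cover of ββ̄β has 2-handles along a knot, a 0-framed meridian, and a 0-framed meridian of that meridian. Sliding the first over the third gives Σ(β)#(S²×S²). Cancelling O(β) shows that O(β̄β) is a fixed odd line.

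This gives even local homotopy equivalences of bidegree (0,0), with one sign to choose for each type.

A *flip* takes a small circle to a figure-eight curve by R1 and then removes the other lobe. A *pass* moves a small circle across a strand, over or under it, by two R2 moves.

**Lemma 5.** The signs can be chosen so that every flip and every pass induces Z of the corresponding isotopy. This remains true if all four R2 signs are reversed.

*Proof.* Both maps commute with outside births and dots. So it suffices to compare them on a single circle for a flip, and on two circles for a pass.

For a flip, both are graded automorphisms of Λ[x] commuting with e, so they agree up to sign. The two monogons of a figure-eight curve are the two R1 types with a given crossing sign. Choose their relative sign to get equality.

For passes, let V be the diagram of two oriented great circles, one over the other. Its four bigons are the four R2 types. Removing a bigon b by the move r_b gives an isomorphism

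$$\varphi_b=Z(r_b)^{-1}H(r_b):H(V)\to Z(V),$$

where H denotes the homology of C. Passes correspond to pairs of adjacent bigons b,b′. It suffices to prove φ_b=±φ_{b′}, since we can then choose the signs to make all four equal.

Both maps commute with e, and with f=x_q for a point q on neither bigon. As H(V)=ker e⊕f ker e, we need only compare them on ker e. This kernel has a basis z, (x_p−x_q)z. Here z has top quantum degree, and p lies on the circle not containing q, away from b. We have

$$\varphi_b(z)=\pm1,\qquad \varphi_b\big((x_p-x_q)z\big)=(x_p-x_q)\varphi_b(z).$$

The same holds for b′ with a point p′. Both x_p−x_q and x_{p′}−x_q generate H₁(Σ(V);ℤ)=ℤ. So it remains to show that the action of differences of dots on z factors through H₁(Σ(V);ℤ). This is a special case of the module structure of [MW2]; we check it in our conventions.

The 00-resolution has cover S³, in which the surgery curves form a Hopf link. Orient this link with linking number +1, and let μ₁,μ₂ be its meridians. Differences of dots are classes in its exterior, hence combinations of μ₁ and μ₂. The middle resolutions are the 0-surgeries on one component. The manifold Σ(V) is the (+1,+1)-surgery, so its only relation is μ₁+μ₂=0.

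Let z₁,z₂ be the elements 1 of the middle summands, with the generators of their lines matched by the two merges. Then z=z₁−z₂ and μ₂z₁=μ₁z₂=0. The two spheres have intersection number +1, so the two splits orient the line at 00 in the same way. The differential of the element 1 at 00 is therefore

$$\pm(\mu_1z_1-\mu_2z_2)=\pm(\mu_1+\mu_2)z.$$

So μ₁+μ₂ kills the class of z, as required. ∎

### 4.2 Movie moves with a critical point

The Carter–Saito theorem [CS] says that movies of isotopic cobordisms are related by planar isotopies, exchanges of distant moves, and fifteen movie moves. Its proof is local and applies to S²×ℝ. We use the numbering MM1–MM15 of [BN]. Planar isotopies are handled by naturality, and distant exchanges by Lemma 3.

MM11 cancels a birth or death against a saddle, and holds by Lemma 2. MM12 and MM14 say that births and deaths absorb flips and passes. They hold by Lemmas 2 and 5.

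In MM13 a saddle joins two arcs after a curl is put on either one. In MM15 it joins them after either one is pushed across a strand lying between them. Both moves start from a flat tangle. Close it up as in Lemma 4(1), so that the two arcs become innermost circles. On each side one birth now cancels the saddle, leaving the two sides of MM12 or MM14. After removing the curl or a bigon, both maps are thus Z of isotopic cobordisms, and so they agree. For the time-reversed moves, use deaths.

Hence MM11–MM15 hold exactly, up to local homotopy.

### 4.3 R3

Regard R3 as moving an arc γ over, or under, a crossing c. Each side is the cone of a saddle between the two resolutions of c. On one resolution, moving γ is a planar isotopy. On the other, it is a pair of R2 moves.

Identify the lines attached to c by the isotopy of γ. By MM15, with a suitable relative sign, the two equivalences commute with the saddles up to local homotopy. They therefore give an even local equivalence of the cones. We will use the following property of it.

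(△) *The R3 map is triangular with respect to the resolution of c. Its diagonal entries are ± the maps that move γ across the two resolutions.*

By Lemma 4(2), using the top strand or the bottom strand as γ gives the same map up to sign and homotopy. One sign remains to be chosen for each oriented R3 move.

## 5. The reversible movie moves

MM1–MM5 do and undo a Reidemeister move, so they hold by definition. By Lemma 4(2), each oriented variant of MM6–MM10 holds up to a sign, its *defect*, which can be computed in any one closure.

A sequence ρ of Reidemeister moves from an unlink diagram D to a crossingless diagram gives a *trivialization*

$$\varphi_\rho=Z(\rho)^{-1}H(\rho):H(D)\to Z(D).$$

Call a movie between trivialized diagrams *compatible* if the trivializations carry its map to its Z-map. We use two facts.

- If the closures of both sides of a movie move are compatible, its defect is 1.
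- A saddle disjoint from the moves of ρ is compatible when both of its ends are trivialized by ρ. This follows from Lemmas 2 and 3.

### 5.1 MM7

Let E_k be the boundary of a band with k half twists of arbitrary signs, drawn as a row of k+1 lobes. Trivialize it by repeatedly removing end lobes with R1. The order does not matter: distant moves commute, and the last choice is a flip.

MM7 says that a finger with two opposite half twists can be undone either by R2 or by two R1 moves. Its closure is a diagram E₂. This diagram is determined by the orientation of its middle lobe, so there are two defects, ν₊ and ν₋.

The diagram V has two coherently oriented bigons, b₊ and b₋. A saddle across b₋ turns V into the diagram E₂ with middle lobe b₊. This saddle is disjoint from the R2 move at b₊, so it is compatible up to the factor ν₊. A further saddle across b₊ gives two figure-eight curves. It is compatible, being disjoint from the end lobes.

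So the composite of the two saddles is compatible up to ν₊. Performing them in the other order shows that it is compatible up to ν₋. It is a merge followed by a split, so its map is nonzero. Hence ν₊=ν₋. Reversing all R2 signs if necessary makes both equal to 1.

### 5.2 MM9

MM9 says that the two ways of reducing σσ⁻¹σ to σ by R2 agree. If the two strands are antiparallel, close up to E₃. Both reductions are compatible by MM7.

For parallel strands, take the equator and two small counterclockwise circles lying over it. Let them cross it at p₁,p₂ and at p₃,p₄, in this order. Join the circles by a saddle just north, or just south, of the segment p₂p₃. This gives two diagrams Q and Q′ of two circles crossing four times. In one, say Q, the strands are parallel; in the other they are antiparallel.

Trivialize all three diagrams by removing bigons p₁p₂ and p₃p₄. In the first diagram the choice of bigons is immaterial, by Lemma 5. So both saddles are compatible.

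Removing the bigon p₂p₃ from Q′ is compatible, by the antiparallel case. By MM15, the saddle to Q′ followed by this removal equals the saddle to Q followed by the removal of p₂p₃. The saddle is a merge, so its map is nonzero. Hence removing p₂p₃ from Q is compatible too. The triples p₁p₂p₃ and p₂p₃p₄ give both parallel variants of MM9.

### 5.3 MM6

The type of an R3 triangle consists of four signs. Three record the senses of its top, middle and bottom sides, and one records their cyclic order. Let w be their product. An R3 move reverses the first three signs, so it reverses w. There are thus eight oriented R3 moves.

Take three oriented great circles in general position, at different heights. Adjacent triangles differ in one sense and in the cyclic order, so w is constant on the diagram. This gives two diagrams Ω₊ and Ω₋. The eight triangles of Ω₊ represent each oriented R3 move exactly once.

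An R3 move on a triangle Δ of Ω₊ creates three disjoint bigons. Removing them gives a trivialization φ_Δ of Ω₊.

The middle frame of MM6 is a bigon cut into two triangles by a third strand. The move says that we may push the strand off either end and then remove the bigon, with the same result. Each such frame with w=+1 occurs as a pair of adjacent triangles Δ,Δ′ of Ω₊. After that bigon is removed, the remaining choices of bigons differ only by passes. Thus φ_Δ=δφ_{Δ′}, where δ is the defect.

In particular, all the φ_Δ agree up to sign. Choose the eight R3 signs so that they are equal. This proves MM6 when w=+1, and leaves us free to reverse all R3 signs together.

For w=−1, extend the bigon to three crossings σσ⁻¹σ, and move the third strand across all three. This commutes with the removal of the first bigon up to one MM6 defect, and with the removal of the second up to another. The two removals agree by MM9, so the two defects are equal. Their middle frames differ by an R3 move, so one of them has w=+1. This proves MM6 in all cases.

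### 5.4 MM10 and MM8

Let γ be a simple arc lying over a tangle T in a disc, with fixed endpoints. Sliding γ from the left of T to the right gives a map P_T.

This map is independent of the isotopy used. Indeed, the space of such arcs is contractible. In a generic homotopy between two isotopies, the movie changes only by MM3–MM5, distant exchanges, cubic tangencies (MM9), and tangencies at a crossing (MM6).

For a Reidemeister move m: T→T′, define a sign θ(m) by

$$P_{T'}\,m\simeq\theta(m)\,m\,P_T.$$

We may choose the slide to cross the small disc supporting m in a standard way. By Lemmas 3 and 4(2), θ(m) therefore exists and depends only on the oriented type of m. It does not depend on the orientation of γ, as one sees by rotating the picture through π and inverting the slide.

A reversible movie move, viewed as a loop, acts by the same scalar before and after the slide. So the product of θ round it is 1. We obtain the following.

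- θ(R2)=1. This is MM6.
- θ has the same value η on all four R1 types. Flips commute with slides by Lemma 5, which equates the two types with a given crossing sign. The loop MM7 equates the two crossing signs.
- θ(R3)=1. The loops MM6 show that θ is constant on R3 moves. The loop MM8 consists of two R1 moves, two R2 moves and one R3 move, so this constant is 1.

The tetrahedron move MM10 says that sliding the top strand commutes with an R3 move on the other three. So it holds.

MM8 says that sliding a strand commutes with creating a curl. Its defect is η for a strand passing over. By the same argument, it is a single sign η′ for a strand passing under. Sliding across a curl uses one R3 move, so reversing all R3 signs reverses both η and η′. It remains to prove η=η′.

Let D be the closure of the 2-braid σσσ⁻¹, with crossings c₁,c₂,c₃. Removing either bigon c₂c₃ or c₃c₁ gives a figure-eight curve. By MM9, the two resulting trivializations of D agree. An R3 move on the central triangle gives a circle D′ with three curls, which we trivialize by removing the curls.

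The side c₂c₃ of the triangle is a strand in the middle of sliding across the curl at c₁. So MM8 compares the two movies

$$\bigcirc\xrightarrow{R1}E_1\xrightarrow{R2}D\xrightarrow{R3}D'\qquad\text{and}\qquad\bigcirc\xrightarrow{R2}E_2\xrightarrow{R1}D'.$$

Every arrow except R3 is compatible, by the definitions and MM7. So this defect equals the sign by which the R3 move D→D′ fails to be compatible.

The same holds for the side c₃c₁ and the curl at c₂. One of these two sides is the top strand of the triangle and the other is the bottom strand. Hence η=η′, and we choose the last sign to make both equal to 1.

All movie moves now hold exactly. **This proves Theorem A.** ∎

## 6. The sweep-around

Write D=γ∪T, where T is a tangle with two ends, and let f=x_q with q∈γ. Puncturing S² on both sides of γ makes D an annular diagram. In the variables x_q and xᵢ−x_q, the operators e and f are the odd generators of the annular 𝔤𝔩(1|1)-action of [GW, NW], up to sign conventions.

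Put Φ_S=id and Φ_N=J(ef−fe). These are chain maps preserving each summand of the cube. We show that each sweep induces the corresponding Φ.

**Step 1: crossingless diagrams.** Up to isotopy, a sweep commutes with isotopies of T. Using passes and planar isotopies, we may therefore assume that T is a straight arc with unnested circles beside it. The sweep is then a flip, followed by passes and a planar isotopy. By Lemma 5, it induces Z(Sw).

The loop Sw_S contracts in S³∖{N}, so Z(Sw_S)=id.

The loop Sw_N can be supported near the vertical arc from q to N, so it fixes x_q. It contracts in S³, with γ crossing N once. This crossing exchanges the labels of Ñ. Hence Sw_N acts on H₁(Σ(D)) as the deck transformation, which is −1. So Z(Sw_N) equals J on ker e and commutes with f. These properties characterize Φ_N.

**Step 2: all diagrams, up to sign.** Use a movie in which only γ moves. It consists of planar isotopies, R1 and R2 moves involving γ, and R3 moves carrying γ across the crossings of T.

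Filter each complex by the resolutions of the crossings of T. By (△), all the maps are filtered, and their diagonal entries are ± those of the resolved movies.

The composite preserves homological degree, and in the first and last frames all crossings belong to T. So it preserves each summand of the cube. By Step 1, it acts on the summand v by ε_vΦ for some sign ε_v. Both the composite and Φ are chain maps, and every edge map is nonzero. Hence ε_v is a constant ε.

**Step 3: the sign.** We compute ε at the oriented resolution.

At a negative crossing, the oriented band from the oriented resolution to the crossing is an R1 move followed by a saddle. By §4.1, its map is an isomorphism onto the subcomplex given by that resolution. At a positive crossing, the reverse band similarly identifies the quotient complex. These are even local identifications.

Under them, the diagonal entry of an R3 map at the oriented resolution is δ times the map of the resolved oriented movie. By Lemma 4(2), δ is independent of the closure. Theorem A says that sliding γ commutes with the band map. That map is nonzero on rational homology in a closure where it is a merge or split of unlinks. So δ=1. The other steps of the movie commute with the identifications by Lemma 3.

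The oriented summand is thus identified with λ⊗Z(D_or), where λ is the line of a zigzag of oriented bands. The sweep acts by its monodromy on λ, tensored with the map of Step 1.

For Sw_S, the monodromy is trivial. For Sw_N, contracting the loop across N shows that it is the action of the deck transformation τ. For any link cobordism, τ acts by −1 on H\*(W,Y₁), because the invariant part is H\*(S³×I,S³×{1})=0. Thus

$$\tau o=(-1)^{p(o)}o,\tag{3}$$

where p(o) is the parity of o. The oriented summand has homological degree 0, so this is exactly the contribution of λ to J. Hence ε=1, proving Theorem B(1).

**Proof of Theorem B(2).** All our maps and homotopies commute with e, so they restrict to ker e. A choice of point of Y over N identifies Y with Σ(L). Define Kh(L,Y) as the homology of ker e, with the two choices identified by J. For the empty link this gives ℤ.

Given a morphism (F,W,o), move F off the two polar arcs and choose a lift of N×I to W. This identifies W with Σ(F) and gives the map C(F,o). That map preserves homological degree and has parity p(o). So (3) gives

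$$J\,C(F,o)\,J=C(F,\tau o).\tag{4}$$

The result is therefore independent of the lift. It is compatible with composition by Theorem A.

A generic isotopy of F crosses the polar arcs finitely often. Each crossing inserts a sweep, or its inverse, at one level of F=F₂F₁. At S this changes nothing. At N it inserts J on ker e, and it also changes the sheet of the lifted arc above that level. The new map is

$$J\,C(F_2,\tau o_2)\,J\,C(F_1,o_1),$$

which equals the old one by (4). ∎

Since Sw_S=id, the same argument shows that the unreduced complex is functorial in (S³∖{N})×I.

## 7. Odd skein lasagna modules

A *skein* in (X;L,Y) consists of:

- disjoint parametrized 4-balls B₁,…,B_k in the interior of X;
- an oriented surface F in their complement, running from links Lᵢ⊂∂Bᵢ to L;
- a double cover W of that complement, branched along F and extending Y.

Let Yᵢ be the induced cover of ∂Bᵢ, and view W as a cobordism from ⊔Yᵢ to Y. The *group of the skein* is

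$$O(W)\otimes\bigotimes_i \mathrm{Kh}(L_i,Y_i),$$

with quantum degree shifted by χ(F).

**Proposition 6.** For X=B⁴ there are evaluation maps from these groups to Kh(L,Y). They are invariant under isotopy, isomorphism of covers, and reordering of the balls. They are compatible with inserting one skein into an input ball of another, and a product skein evaluates to the identity.

*Proof.* For split unions, the spaces A and K\* are direct sums, by Mayer–Vietoris along product pieces. This gives an associative isomorphism

$$\mu:\bigotimes_i C(L_i)\to C\Big(\bigsqcup_i L_i\Big).$$

It is natural for local maps in each factor and for planar isotopies. It intertwines ⊗J with J. Since e is a derivation, it carries ⊗ker e into ker e.

Move the balls to a standard position. Their complement is then a cobordism of 1-handles joining the input spheres, followed by S³×I. Let Γ be a standard star-shaped tree joining the north poles of all the boundary spheres.

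A generic surface misses Γ. It can then be made a product in the 1-handle part, whose cover has K\*=0. What remains is a cobordism F′ in (S³∖{N})×I from ⊔Lᵢ to L. A lift of Γ to W gives base points in all the covers and identifies O(W) with O(F′). Define the evaluation to be C(F′,o)∘μ. By (4), it is independent of the lift. If k=0, regard F as a cobordism from the empty link.

Isotopies missing Γ preserve the evaluation, by §6. Suppose an isotopy crosses an edge of Γ. Push a finger of F along that edge into a collar of the boundary sphere at its end. The surfaces before and after the crossing then differ only by an isotopy in that collar. Their evaluations agree by Theorem B(2) and the naturality of μ.

The space of ordered parametrized balls in B⁴ is connected. Its fundamental group is generated by full rotations of single balls. These rotations, and reorderings of the balls, can be realized by planar isotopies of the split diagram. Such isotopies act through μ by the identity and by the Koszul permutation, respectively. So the choice of standard position does not matter.

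For nested skeins, use nested trees and the associativity and naturality of μ. The assertion about product skeins is immediate. ∎

Define 𝒮^odd(X;L,Y) to be the direct sum of the groups of all skeins, modulo the following relations:

1. isotopy, isomorphism of covers fixing Y, and reordering of balls with Koszul signs;
2. replacing the part of a skein inside an embedded 4-ball by a single input ball labelled by its evaluation, with O(W) split by Lemma 1.

The relations are well defined by Proposition 6, and they preserve the bigrading. The result is by construction a diffeomorphism invariant of (X;L,Y).

For X=B⁴, evaluation descends to the quotient. Labelling the product skein gives a right inverse. This right inverse is surjective, as one sees by applying relation 2 to the complement of a thin collar. **This proves Theorem C.** ∎
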